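\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,esint,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{condH}{Condition (H)}
\newtheorem*{condC}{Condition (Clust$_{\rho,\kappa}$)}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Md}{\mathbb M}
\newcommand{\Vd}{\mathbb V}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Mc}{\mathcal M}
\newcommand{\cvf}{\rightharpoonup}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Ld}{\operatorname{L}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
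\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\pot}{{\mathrm{pot}}}
\newcommand{\sol}{{\mathrm{sol}}}
\newcommand{\Sym}{{\mathrm{sym}}}
\newcommand{\Skew}{{\mathrm{skew}}}
\newcommand{\Bb}{\bar{\boldsymbol B}}
\newcommand{\expec}[1]{\mathbb E\big[#1\big]}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}
\newcommand{\Clust}{{\normalfont(Clust$_{\rho,\kappa}$)}}

\title[Vector potentials and effective viscosity]{Vector potentials and the effective viscosity problem with clustering particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the homogenization theorem of Duerinckx and Gloria for the steady Stokes system with random rigid particles that may touch, under a moment bound on the diameter of clusters of close particles. Test functions are cut off at the level of their vector potentials, so that incompressibility is automatic and the shape of the clusters plays no role. The limit is then identified by Hilbert space duality, without pressure estimates and without appealing to the case of separated particles. The proof uses only textbook tools, and it shows that any moment of order larger than $2d$ suffices in dimension~$d$.
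\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
On large scales, a suspension of small rigid particles in a Stokes fluid behaves like a homogeneous fluid with an effective viscosity. For stationary ergodic suspensions, this was proved by Duerinckx and Gloria~\cite{DG-21} for uniformly separated particles. Duerinckx~\cite{D-22} extended the result under moment conditions on interparticle distances, in the spirit of Zhikov's work on stiff inclusions~\cite{JKO94}. The homogenization theorem of Duerinckx and Gloria in~\cite[Theorem~3]{DG-23} allows arbitrary contacts: it only requires that the diameter of clusters of close particles have sufficiently many moments. The purpose of this note is to give a simpler proof of that theorem, including the construction of correctors on which its statement relies.\footnote{Numbering and comparisons refer to the arXiv version of~\cite{DG-23}, whose approach is also summarized in~\cite{DG-survey}; we have not consulted the journal text. The percolation estimates of~\cite{DG-23}, which serve to check the cluster condition on examples, and its results on elasticity are separate statements that we do not revisit.}

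The proof in~\cite{DG-23} is by $\Gamma$-convergence. Correctors and the lower bound are obtained by eroding the particles and invoking~\cite{DG-21}. For the upper bound, the two-scale expansion is corrected three times: it is made rigid on the particles, its divergence is pushed into shells around the clusters, and it is then removed from each shell. The last operation requires filling and regularizing the clusters, and solving the divergence equation in John domains~\cite{ADM-06} with controlled constants. We replace this scheme by two observations.
\begin{enumerate}[$\bullet$]
\item \emph{Cutting off potentials.} The divergence of a skew-symmetric matrix field is divergence-free. We write the two-scale expansion in this form, and near each cluster we replace its potential by a version with frozen coefficients. The single formula~\eqref{eq:veps} then gives a test function that is both incompressible and rigid on the particles. No equation is solved near the clusters, and the error is estimated by Poincar\'e's inequality on balls, cf.~Lemma~\ref{lem:test}.
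\smallskip
\item \emph{Duality instead of pressure estimates.} The obstacle to Tartar's method of oscillating test functions~\cite{Tartar} is the poor control of the stress near contact points. However, only an approximate stress is needed. The identity $(X\cap Y)^\perp=\overline{X^\perp+Y^\perp}$, for closed subspaces of a Hilbert space, provides one that is divergence-free and square-integrable, whatever the geometry, cf.~Lemma~\ref{lem:divcurl}.
\end{enumerate}
As a by-product, the unspecified moment exponent of~\cite{DG-23} becomes explicit.

Several ingredients have a history. The cluster condition, and the idea of freezing the coefficients of the two-scale expansion on clusters, are taken from~\cite{DG-23}. Cutting off the stream function of a smooth test field around a body is classical in fluid mechanics; see e.g.~\cite{HI,FRZ} for small rigid bodies. Duality and div-curl arguments for stiff inclusions go back to Zhikov~\cite[Chapters~3 and~8]{JKO94}; see also~\cite{D-22}, and the work of G\'erard-Varet and Girodroux-Lavigne~\cite{GVGL} on clusters in the scalar problem. What we add is to perform the freezing on a potential of the corrector itself, and to combine this with an approximate stress.

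\section{Main results}
\subsection{Assumptions on the particles}
Let $d\ge2$, and let $(\Omega,\mathbb P)$ be a probability space with a measurable, measure-preserving, ergodic action $(\tau_x)_{x\in\R^d}$. A random field $g$ is \emph{stationary} if $g(x+y,\omega)=g(x,\tau_y\omega)$, and it is then identified with the random variable $g(0,\cdot)$. The particles $\{I_n\}_n$ are random bounded connected open subsets of $\R^d$, and we set $\Ic:=\bigcup_nI_n$.

\begin{condH}
The random field $\mathds1_\Ic$ is stationary.
\end{condH}

Given $\rho>0$, let $\{K_p\}_p$ be the connected components of $\Ic+\rho B$. The \emph{clusters} are the sets $J_p:=\Ic\cap K_p$, so that $K_p=J_p+\rho B$. We denote by $J_0$ the cluster of the particle closest to the origin.

\begin{condC}
There is $C_0>0$ such that $\mathbb P[\diam J_0>r]\le C_0r^{-\kappa}$ for all~$r>0$.
\end{condC}

No regularity of the particles is assumed. They are required to be disjoint in~\cite{DG-23}, but we shall not need this.

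\subsection{Effective viscosity problem}
Let $U\subset\R^d$ be a bounded Lipschitz domain. For $\e>0$, the particles in $U$ form the set $\Ic_\e(U):=\bigcup_{n\in\Nc_\e(U)}\e I_n$, where $\Nc_\e(U)$ is any random set of indices such that
\begin{equation}\label{eq:layer}
\big\{n:\e I_n\subset U,~\dist(\e I_n,\partial U)\ge\theta_\e\big\}~\subset~\Nc_\e(U)~\subset~\big\{n:\e I_n\subset U\big\}
\end{equation}
for some $\theta_\e\to0$. Given $f\in\Ld^2(U)^d$, the fluid velocity $u_\e$ is the unique minimizer of
\begin{equation}\label{eq:Stokes}
\inf\bigg\{\int_{U\setminus\Ic_\e(U)}\big(|\!\D(v)|^2-f\cdot v\big)~:~v\in H^1_0(U)^d,~\Div(v)=0,~\D(v)|_{\Ic_\e(U)}=0\bigg\}.
\end{equation}
We first define correctors and the effective viscosity, as in~\cite[Proposition~2]{DG-23}. The proof is given in Section~\ref{sec:cor}.

\begin{prop}[Correctors]\label{prop:cor}
Assume {\normalfont(H)} and \Clust\ for some $\rho>0$ and $\kappa>4$. For all $E\in\Md_0^\Sym$, the problem
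\begin{multline}\label{eq:cor}
\inf\Big\{\expec{|\!\D(\psi)+E|^2}~:~\psi\in\Ld^2(\Omega;H^1_\loc(\R^d)^d),~\nabla\psi\text{ stationary},\\
\expec{\nabla\psi}=0,~\Div(\psi)=0,~(\D(\psi)+E)|_\Ic=0\Big\}
\end{multline}
has a unique minimizer $\psi_E$ with $\int_B\psi_E=0$.\footnote{In~\cite{DG-23} the skew-symmetric part of $\int_B\nabla\psi_E$ is normalized too. We do not do so, as~\eqref{eq:cor} already determines $\nabla\psi_E$. Adding a rigid rotation would affect neither $\D(\psi_E)$ nor $\Bb$.} The formula
\[E:\Bb E\,:=\,\expec{|\!\D(\psi_E)+E|^2}\]
defines a symmetric positive-definite linear map $\Bb$ on $\Md_0^\Sym$. Almost surely, as $\e\downarrow0$,
\begin{equation}\label{eq:sublin}
\e\psi_E(\tfrac\cdot\e)\to0\quad\text{weakly in $H^1_\loc(\R^d)^d$ and strongly in $\Ld^q_\loc(\R^d)^d$ for all $q<\tfrac{2d}{d-2}$}.
\end{equation}
\end{prop}

The following is~\cite[Theorem~3]{DG-23}, with ``$\kappa$ large enough'' replaced by $\kappa>2d$. The proof occupies Sections~\ref{sec:test}--\ref{sec:hom}.

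\begin{theor}[Homogenization]\label{th:hom}
Assume {\normalfont(H)} and \Clust\ for some $\rho>0$ and $\kappa>2d$, and set $\lambda:=\expec{\mathds1_\Ic}$. Almost surely, for all $f\in\Ld^2(U)^d$, we have $u_\e\cvf\bar u$ in $H^1_0(U)^d$ as $\e\downarrow0$, where $\bar u$ is the unique minimizer of
\begin{equation}\label{eq:hom}
\inf\bigg\{\int_U\big(\D(v):\Bb\D(v)-(1-\lambda)f\cdot v\big)~:~v\in H^1_0(U)^d,~\Div(v)=0\bigg\}.
\end{equation}
Equivalently, $\bar u\in H^1_0(U)^d$ is the unique weak solution of
\begin{equation}\label{eq:hom-pde}
-\Div\big(2\Bb\D(\bar u)\big)+\nabla\bar P=(1-\lambda)f,\qquad\Div(\bar u)=0,\qquad\text{in $U$}.
\end{equation}
\end{theor}

\subsection*{Notation}
\begin{enumerate}[\quad$\bullet$]
\item We write $(\nabla u)_{ij}=\nabla_ju_i$, $\D(u)=(\nabla u)^\Sym$, $(\Div(T))_i=\nabla_jT_{ij}$, $T:T'=T_{ij}T'_{ij}$, and $(u\otimes u')_{ij}=u_iu'_j$, with summation over repeated indices. Note that $\Div(\Div(T))=0$ if $T$ is skew-symmetric.
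\item $\Md_0$, $\Md_0^\Sym$, and $\Md^\Skew$ are the spaces of trace-free, trace-free symmetric, and skew-symmetric matrices. We set $\partial_Ev:=E:\nabla v$. A repeated index $E$ is summed over an orthonormal basis of $\Md_0^\Sym$, so that $\D(v)=(\partial_Ev)E$ whenever $\Div(v)=0$.
\item $B_r(x)$ is the open ball of center $x$ and radius $r$, with $B_r=B_r(0)$ and $B=B_1$. The symbol $\lesssim$ means $\le$ up to a factor depending only on $d$, $\rho$, $U$, and on any parameter shown as a subscript. We read $\frac{2d}{d-2}=\infty$ if $d=2$.
\end{enumerate}

\section{Preliminaries}
\subsection{Standard tools}
Besides basic facts on Sobolev spaces and on the Laplacian, we use the following four results.
\begin{enumerate}[(a)]
\item \emph{Ergodic theorem}~\cite[Chapter~7]{JKO94}. If $g\in\Ld^q(\Omega)$ is stationary, with $1\le q<\infty$, then almost surely $g(\frac\cdot\e)\cvf\expec g$ in $\Ld^q_\loc(\R^d)$.
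\smallskip
\item \emph{Weyl decomposition}~\cite[Chapter~7]{JKO94}. Among stationary fields $G\in\Ld^2(\Omega)^{d\times d}$, let $\Ld^2_\pot$ consist of those that have mean zero and are almost surely gradients, and let $\Ld^2_\sol$ consist of those with $\Div(G)=0$ almost surely. These two subspaces are orthogonal complements of each other.
\smallskip
\item \emph{Maximal function.} The Hardy--Littlewood maximal operator $\Mc$ is bounded on $\Ld^q(\R^d)$ for $q>1$. For a ball $W$ of radius $r$ and $g\in H^1(W)$, we have for almost all $x\in W$,
\begin{equation}\label{eq:Poinc}
\Big|g(x)-\fint_Wg\Big|\,\lesssim\,\int_W\frac{|\nabla g(y)|}{|x-y|^{d-1}}\,dy\,\lesssim\,r\,\Mc(\mathds1_W|\nabla g|)(x).
\end{equation}
The first inequality is~\cite[Lemma~7.16]{GT}, and the second follows by splitting into dyadic annuli around $x$.
\smallskip
\item \emph{Solenoidal fields}~\cite[Chapter~I, \S1]{Temam}. Divergence-free fields in $C^\infty_c(U)^d$ are dense among divergence-free fields in $H^1_0(U)^d$, and an element of $H^{-1}(U)^d$ that vanishes on them is the gradient of a function in $\Ld^2(U)$.
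\end{enumerate}

\subsection{Clusters and cut-off functions}
Consider the stationary field
\[R\,:=\,\sum_p(\diam K_p)\mathds1_{K_p}.\]
If $0\in K_p$, then the particle closest to the origin is at distance $<\rho$ from it, so $J_p=J_0$. Hence $R(0)\le\diam J_0+2\rho$, and \Clust\ yields
\begin{equation}\label{eq:mom}
\expec{R^\gamma}<\infty\qquad\text{for all $0<\gamma<\kappa$}.
\end{equation}
This is the only form in which the cluster condition is used. In particular, almost surely, all the $K_p$'s are bounded.

Each point of $K_p$ lies in a ball of radius $\rho$ contained in $K_p$. Thus $R\ge2\rho$ on $K_p$, and a bounded set meets only finitely many $K_p$'s. Moreover, if $\e K_p$ meets $U$ and $2\e\rho\le1$, then $\e K_p$ contains a ball of radius $\e\rho$ inside $U+B$, so that
\[\e^d|B_\rho|(\diam K_p)^\gamma\,\le\,\int_{U+B}R(\tfrac\cdot\e)^\gamma.\]
If $d<\gamma<\kappa$, the right-hand side stays bounded by the ergodic theorem, and we deduce almost surely
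\begin{equation}\label{eq:delta}
\delta_\e\,:=\,\sup\big\{\e\diam K_p:\e K_p\cap U\ne\varnothing\big\}\,=\,O(\e^{1-d/\gamma})\,\to\,0.
\end{equation}

Finally, let $\chi_p$ be the convolution of the indicator function of $J_p+\frac\rho2B$ with a fixed mollifier supported in $\frac\rho4B$. Then
\begin{equation}\label{eq:chi}
\chi_p\in C^\infty_c(K_p),\qquad\chi_p|_{J_p}=1,\qquad|\chi_p|+|\nabla\chi_p|+|\nabla^2\chi_p|\lesssim1.
\end{equation}
In particular, the $\chi_p$'s have disjoint supports.

\subsection{Vector potentials}
For a smooth divergence-free field $h$ on a ball centered at the origin, or on $\R^d$, Poincar\'e's formula
\begin{equation}\label{eq:Pi}
\Pi[h](x)\,:=\,\int_0^1t^{d-2}\big(h(tx)\otimes x-x\otimes h(tx)\big)\,dt
\end{equation}
defines a smooth skew-symmetric field with $\Div(\Pi[h])=h$. Indeed, the divergence of the integrand equals $\frac{d}{dt}(t^{d-1}h(tx))$. We also need a potential that gains one derivative. This is classical, see e.g.~\cite{CM}, and we recall a proof.

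\begin{lem}\label{lem:pot}
For all $L>0$, there is a bounded linear map
\[S:\big\{g\in H^1(B_{3L})^d:\Div(g)=0\big\}\to H^2(B_L;\Md^\Skew)\]
such that $\Div(S[g])=g$ in $B_L$.
\end{lem}

\begin{proof}
Fix $\zeta\in C^\infty_c(B_{3L})$ with $\zeta=1$ on $B_{2L}$, and let $N$ be the Newtonian potential of $\zeta g$. Then $\triangle N=\zeta g$ and $\|N\|_{H^3(B_{3L})}\lesssim_L\|g\|_{H^1(B_{3L})}$. In $B_{2L}$, the field $h:=\nabla\Div(N)$ satisfies $\Div(h)=\Div(g)=0$ and $\triangle h=\nabla\Div(h)=0$. Interior estimates for harmonic functions thus give $\|h\|_{C^2(\bar B_L)}\lesssim_L\|g\|_{H^1(B_{3L})}$. As $\Div(\nabla N-(\nabla N)^T)=g-h$ in $B_L$, we may take $S[g]:=\nabla N-(\nabla N)^T+\Pi[h]$.
\end{proof}

\section{Effective viscosity problem}
Incompressibility and rigidity are pointwise linear constraints on the velocity gradient. To encode them, we set
\[\Vd(x)\,:=\,\begin{cases}\Md^\Skew&\text{if $x\in\Ic$},\\\Md_0&\text{if $x\notin\Ic$},\end{cases}\]
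and we denote by $\Vc\subset\Ld^2(\Omega)^{d\times d}$ the closed subspace of stationary fields $G$ such that $G(x)\in\Vd(x)$ almost everywhere. By pointwise orthogonal projection, $\Vc^\perp$ consists of the fields with $G(x)\perp\Vd(x)$ almost everywhere.

\subsection{Construction of correctors: proof of Proposition~\ref{prop:cor}}\label{sec:cor}
A field $\psi$ is admissible in~\eqref{eq:cor} exactly when its gradient belongs to the closed affine space
\[\mathcal K_E\,:=\,\{G\in\Ld^2_\pot:G+E\in\Vc\}.\]
We split the proof into three steps.

\step1 The space $\mathcal K_E$ is not empty.\\
The quadratic field $Q_E(x):=\frac1d(Ex\otimes x-x\otimes Ex)$ is skew-symmetric and satisfies $\Div(Q_E)=Ex$. With $x_p$ the barycenter of $K_p$, set
\[\phi\,:=\,-\sum_p\Div\big(\chi_p\,Q_E(\cdot-x_p)\big).\]
This field is stationary and divergence-free, and it equals $-E(x-x_p)$ on $J_p$. By~\eqref{eq:chi}, we have $|\phi|+|\nabla\phi|\lesssim|E|R^2$, which belongs to $\Ld^2(\Omega)$ by~\eqref{eq:mom} since $\kappa>4$. As $\phi$ itself is stationary, $\expec{\nabla\phi}=\nabla\expec\phi=0$. Hence $\nabla\phi\in\mathcal K_E$.

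\step2 Minimization.\\
For $G=\nabla\psi\in\mathcal K_E$, we have $\Div(G^T)=\nabla\Div(\psi)=0$, so $\expec{G:G^T}=0$ by the Weyl decomposition. Together with $\expec G=0$, this gives
\[\expec{|\!\D(\psi)+E|^2}\,=\,|E|^2+\tfrac12\expec{|G|^2}.\]
Therefore $\psi$ is a minimizer if and only if $\nabla\psi$ is the element of least norm in $\mathcal K_E$, which exists and is unique. The anchoring $\int_B\psi_E=0$ then determines $\psi_E$, which belongs to $\Ld^2(\Omega;H^1_\loc(\R^d)^d)$ by Poincar\'e's inequality. Among admissible fields, $\psi_E$ is characterized by the Euler--Lagrange equation
\begin{equation}\label{eq:EL-cor}
Y_E\,:=\,\D(\psi_E)+E~\in~(\Ld^2_\pot\cap\Vc)^\perp.
\end{equation}
It follows that $E\mapsto\psi_E$ is linear, that $E':\Bb E=\expec{Y_{E'}:Y_E}$, and that $E:\Bb E\ge|E|^2$.

\step3 Sublinearity.\\
By the ergodic theorem, almost surely, $(\nabla\psi_E)(\frac\cdot\e)\cvf0$ in $\Ld^2_\loc(\R^d)^{d\times d}$. In particular,
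\[\frac d{dr}\fint_{B_r}\psi_E\,=\,\fint_B(\nabla\psi_E)(rx)\,x\,dx\,\to\,0\qquad\text{as $r\uparrow\infty$},\]
so that $\fint_B\e\psi_E(\frac\cdot\e)=\e\fint_{B_{1/\e}}\psi_E\to0$. Now~\eqref{eq:sublin} follows from Poincar\'e's inequality and Rellich's theorem.\qed

\subsection{Oscillating test functions}\label{sec:test}
From now on we assume $\kappa>2d$. The following lemma is the core of the proof.

\begin{lem}\label{lem:test}
Almost surely, for every divergence-free $v\in C^\infty_c(U)^d$, there are fields $v_\e\in H^1_0(U)^d$, defined for all small $\e$, such that $\Div(v_\e)=0$, $\D(v_\e)|_{U\cap\e\Ic}=0$, and
\begin{equation}\label{eq:test}
\nabla v_\e-\nabla v-(\partial_Ev)(\nabla\psi_E)(\tfrac\cdot\e)\,\to\,0\qquad\text{strongly in $\Ld^2(U)^{d\times d}$}.
\end{equation}
\end{lem}

\begin{proof}
Fix $s$ with $d<s<\frac\kappa2$, and set $q:=\frac{2s}{s-2}$, so that $\frac1s+\frac1q=\frac12$ and $2<q<\frac{2d}{d-2}$. We work with a realization for which~\eqref{eq:sublin} and~\eqref{eq:delta} hold and $R(\frac\cdot\e)^2$ stays bounded in $\Ld^s(U)$. These properties are almost sure, the last one by~\eqref{eq:mom} and the ergodic theorem. We take $\e$ so small that $\delta_\e<\min\{1,\dist(\supp v,\partial U)\}$, and we split the proof into three steps.

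\step1 Two-scale expansion of the potential.\\
Choose $L$ with $U\subset B_L$. Using~\eqref{eq:Pi} and Lemma~\ref{lem:pot}, define
\[A:=\Pi[v],\qquad\eta_E:=\partial_Ev,\qquad\Sigma_E^\e:=S\big[\e\psi_E(\tfrac\cdot\e)\big],\qquad A_\e:=A+\eta_E\Sigma_E^\e.\]
We write $\Sigma^\e$ for the finite collection $(\Sigma_E^\e)_E$. By~\eqref{eq:sublin}, we have $\Sigma^\e\cvf0$ in $H^2(B_L)$, hence $\Sigma^\e\to0$ in $W^{1,q}(B_L)$ by Rellich's theorem. Therefore,
\begin{equation}\label{eq:m}
m_\e:=\Mc\big(\mathds1_U(|\Sigma^\e|+|\nabla\Sigma^\e|)\big)\to0\quad\text{in $\Ld^q(U)$},\qquad\|\nabla^2\Sigma^\e\|_{\Ld^2(U)}=O(1).
\end{equation}
The field $\Div(A_\e)=v+\eta_E\,\e\psi_E(\frac\cdot\e)+\Sigma_E^\e\nabla\eta_E$ vanishes outside $\supp v$. Since $\e\psi_E(\frac\cdot\e)=\Div(\Sigma_E^\e)$, it satisfies
\begin{equation}\label{eq:err1}
\big|\nabla\Div(A_\e)-\nabla v-\eta_E(\nabla\psi_E)(\tfrac\cdot\e)\big|\,\lesssim_v\,|\Sigma^\e|+|\nabla\Sigma^\e|\,\le\,m_\e.
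\end{equation}

\step2 Freezing the potential on clusters.\\
Let $P_\e$ be the finite set of indices $p$ such that $\e K_p$ meets $\supp v$. For $p\in P_\e$, pick a point $y_p\in\e K_p\cap\supp v$, and set
\[r_p:=\e\diam K_p\le\delta_\e,\qquad W_p:=B_{r_p}(y_p),\qquad c_{E,p}:=\fint_{W_p}\Sigma_E^\e.\]
Note that $\e K_p\subset W_p\subset U$. Denoting by $T_p^k$ the Taylor polynomial of degree $k$ at $y_p$, we define the frozen potential
\[A_{\e,p}\,:=\,T_p^2A+\eta_E(y_p)\,\Sigma_E^\e+\big(\nabla\eta_E(y_p)\cdot(x-y_p)\big)\,c_{E,p}.\]
It is skew-symmetric, and its last term is affine. Thus $\Div(A_{\e,p})$ equals $T_p^1v+\eta_E(y_p)\,\e\psi_E(\frac\cdot\e)$ up to a constant vector, and
\begin{equation}\label{eq:frozen}
\D(\Div(A_{\e,p}))\,=\,\eta_E(y_p)\,Y_E(\tfrac\cdot\e)\,=\,0\qquad\text{in $U\cap\e\Ic$}.
\end{equation}
The test function is
\begin{equation}\label{eq:veps}
v_\e\,:=\,\Div\Big(A_\e-\sum_{p\in P_\e}\chi_p(\tfrac\cdot\e)H_p\Big),\qquad H_p:=A_\e-A_{\e,p}.
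\end{equation}
As the divergence of a skew-symmetric field in $H^2(U)$, it belongs to $H^1(U)^d$ and is divergence-free. It has compact support in $U$ by Step~1 and~\eqref{eq:chi}. If $p\in P_\e$, then $v_\e=\Div(A_{\e,p})$ on the open set $\e J_p$, where it is rigid by~\eqref{eq:frozen}. If $p\notin P_\e$, then $v_\e=0$ on $U\cap\e K_p$. Hence $\D(v_\e)=0$ in $U\cap\e\Ic$.

\step3 Error estimate.\\
The affine term in $A_{\e,p}$ was chosen so that
\[H_p\,=\,(A-T_p^2A)+(\eta_E-T_p^1\eta_E)\,c_{E,p}+(\eta_E-\eta_E(y_p))(\Sigma_E^\e-c_{E,p}).\]
By the definition of $m_\e$ and by~\eqref{eq:Poinc}, we have almost everywhere in $W_p$,
\[|c_{E,p}|+|\nabla\Sigma_E^\e|\,\lesssim\,m_\e,\qquad|\Sigma_E^\e-c_{E,p}|\,\lesssim\,r_pm_\e.\]
Taylor's formula for the smooth functions $A$ and $\eta_E$ then gives in $W_p$, as $r_p\le1$,
\begin{align*}
|H_p|&\lesssim_v r_p^2(r_p+m_\e),\\
|\nabla H_p|&\lesssim_v r_p(r_p+m_\e),\\
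|\nabla^2H_p|&\lesssim_v r_p+m_\e+r_p|\nabla^2\Sigma^\e|.
\end{align*}
Each derivative falling on $\chi_p(\frac\cdot\e)$ costs a factor $\frac1\e$, and $r_p/\e=R(\frac\cdot\e)\ge2\rho$ on $\e K_p$. Since the cut-off functions have disjoint supports, we obtain almost everywhere in $U$,
\[\Big|\nabla^2\sum_{p\in P_\e}\chi_p(\tfrac\cdot\e)H_p\Big|\,\lesssim_v\,R(\tfrac\cdot\e)^2(\delta_\e+m_\e)+\delta_\e|\nabla^2\Sigma^\e|.\]
By H\"older's inequality, the $\Ld^2(U)$ norm of the right-hand side is at most
\[\|R(\tfrac\cdot\e)^2\|_{\Ld^s(U)}\|\delta_\e+m_\e\|_{\Ld^q(U)}+\delta_\e\|\nabla^2\Sigma^\e\|_{\Ld^2(U)},\]
which tends to $0$ by~\eqref{eq:delta} and~\eqref{eq:m}. Together with~\eqref{eq:err1}, this proves~\eqref{eq:test}.
\end{proof}

\subsection{A div-curl lemma without pressure}\label{sec:divcurl}
The next lemma uses nothing about the particles beyond the existence of correctors.

\begin{lem}\label{lem:divcurl}
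The following holds almost surely. Let $O\subset\R^d$ be a bounded open set, and let $w_\e\cvf w$ in $H^1(O)^d$ along a sequence $\e\downarrow0$, with $\Div(w_\e)=0$ and $\D(w_\e)|_{O\cap\e\Ic}=0$. Then, for all $E\in\Md_0^\Sym$ and $\eta\in C^\infty_c(O)$,
\[\int_O\eta\,Y_E(\tfrac\cdot\e):\D(w_\e)\,\to\,\int_O\eta\,\Bb E:\D(w).\]
\end{lem}

\begin{proof}
By linearity, we may fix $E$ in a basis. We split the proof into two steps.

\step1 Approximate stress.\\
By~\eqref{eq:EL-cor} and the Weyl decomposition, $Y_E$ belongs to the closure of $\Ld^2_\sol+\Vc^\perp$. For each integer $k\ge1$, we can thus write
\[Y_E\,=\,\sigma_k+\mu_k+e_k,\qquad\sigma_k\in\Ld^2_\sol,\qquad\mu_k\in\Vc^\perp,\qquad\expec{|e_k|^2}\le k^{-2}.\]
Given $F\in\Md_0$, the field $G_F:=F+\nabla\psi_{F^\Sym}$ belongs to $\Vc$ and has symmetric part $Y_{F^\Sym}$. Using first $\sigma_k\perp\Ld^2_\pot$ and then $\mu_k\perp\Vc$, we find as $k\uparrow\infty$,
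\begin{equation}\label{eq:mean}
\expec{\sigma_k}:F\,=\,\expec{\sigma_k:G_F}\,=\,\expec{(Y_E-e_k):G_F}\,\to\,\expec{Y_E:Y_{F^\Sym}}\,=\,\Bb E:F^\Sym.
\end{equation}

\step2 Passage to the limit.\\
We work with a realization for which the ergodic theorem holds for the countably many fields $\sigma_k$ and $|e_k|^2$, and for which $\Div(\sigma_k)=0$ and $\mu_k\perp\Vd$ almost everywhere. The assumptions on $w_\e$ mean that $\nabla w_\e\in\Vd(\frac\cdot\e)$, so $\mu_k(\frac\cdot\e):\nabla w_\e=0$ almost everywhere in $O$. As $Y_E$ is symmetric and $\sigma_k$ is divergence-free, an integration by parts gives
\[\int_O\eta\,Y_E(\tfrac\cdot\e):\D(w_\e)\,=\,-\int_O\sigma_k(\tfrac\cdot\e):(w_\e\otimes\nabla\eta)+\int_O\eta\,e_k(\tfrac\cdot\e):\nabla w_\e.\]
Since $w_\e\to w$ strongly in $\Ld^2_\loc(O)^d$, the first right-hand side term converges to
\[-\int_O\expec{\sigma_k}:(w\otimes\nabla\eta)\,=\,\int_O\eta\,\expec{\sigma_k}:\nabla w.\]
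By the Cauchy--Schwarz inequality, the upper limit of the modulus of the second term is at most $\frac1k|O|^{1/2}\|\eta\|_{\Ld^\infty(O)}\sup_\e\|\nabla w_\e\|_{\Ld^2(O)}$. As $\nabla w$ is trace-free, the conclusion follows from~\eqref{eq:mean} by letting $k\uparrow\infty$.
\end{proof}

\subsection{Homogenization result: proof of Theorem~\ref{th:hom}}\label{sec:hom}
We fix a realization for which~\eqref{eq:sublin}, \eqref{eq:delta}, and Lemmas~\ref{lem:test} and~\ref{lem:divcurl} hold, and for which $\mathds1_\Ic(\frac\cdot\e)\cvf\lambda$ in $\Ld^2_\loc(\R^d)$.

Let $O\Subset U$ be open. A particle $\e I_n$ that meets $O$ has diameter at most $\delta_\e$, so by~\eqref{eq:layer} we have $n\in\Nc_\e(U)$ as soon as $\delta_\e+\theta_\e<\dist(O,\partial U)$. Hence,
\begin{equation}\label{eq:inside}
O\cap\Ic_\e(U)=O\cap\e\Ic\qquad\text{for all small $\e$}.
\end{equation}
As $O$ is arbitrary, it follows that $\mathds1_{U\setminus\Ic_\e(U)}\cvf1-\lambda$ weakly-* in $\Ld^\infty(U)$.

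The Euler--Lagrange equation of~\eqref{eq:Stokes} states that, for all $w$ admissible in that problem,
\begin{equation}\label{eq:EL}
2\int_U\D(u_\e):\D(w)\,=\,\int_{U\setminus\Ic_\e(U)}f\cdot w.
\end{equation}
Choosing $w=u_\e$, and recalling that $2\int_U|\!\D(w)|^2=\int_U|\nabla w|^2$ for divergence-free $w\in H^1_0(U)^d$, we see that $(u_\e)_\e$ is bounded in $H^1_0(U)^d$. Let $u$ be its weak limit along some sequence $\e\downarrow0$. Then $\Div(u)=0$, and it suffices to show that $u=\bar u$.

Given a divergence-free $v\in C^\infty_c(U)^d$, the field $v_\e$ of Lemma~\ref{lem:test} is admissible in~\eqref{eq:EL}. By~\eqref{eq:test} and~\eqref{eq:sublin}, we have $v_\e\cvf v$ in $H^1_0(U)^d$, and
\[v_\e\to v,\qquad\D(v_\e)-(\partial_Ev)\,Y_E(\tfrac\cdot\e)\to0,\qquad\text{strongly in $\Ld^2(U)$}.\]
In view of~\eqref{eq:inside}, Lemma~\ref{lem:divcurl} applies with $w_\e=u_\e$ and $\eta=\partial_Ev$ on any open set $O\Subset U$ containing $\supp v$. Passing to the limit in~\eqref{eq:EL} with $w=v_\e$, we get
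\[2\int_U\D(u):\Bb\D(v)\,=\,(1-\lambda)\int_Uf\cdot v.\]
By~(d), this identity extends to all divergence-free $v\in H^1_0(U)^d$, and it is equivalent to~\eqref{eq:hom-pde} for some $\bar P\in\Ld^2(U)$. It is the Euler--Lagrange equation of~\eqref{eq:hom}, which has a unique solution since $\Bb$ is positive definite. Hence $u=\bar u$.\qed

\end{document}
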